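# Deciding predicativization: principal universe-polymorphic elaboration and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proof written in an impredicative system can often be reused in a predicative one, once every occurrence of a universe has been given a level. Felicissimo and Blanqui proposed to infer these levels by unification, targeting the constraint-free prenex universe polymorphism of Agda. Their translation is incomplete, and they showed that some terms have no most general elaboration at all.

In this paper we show that this obstruction disappears when levels are compared up to a uniform shift. We give an algorithm that takes any library of axioms and definitions and always terminates. Either it establishes that no assignment of predicative levels exists, even if entries may be duplicated at will, or it returns a *principal* elaboration with one entry per source entry. Every other elaboration, including those that use duplication or level constraints, is a shifted instance of this one.

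We then determine the limits of complete predicativization. For System F libraries the problem is EXPTIME-complete. If level quantifiers may be nested inside types, it becomes undecidable, already for a single closed System F term. The same happens with level-polymorphic recursion.

## 1. Introduction

Most large libraries of formal proofs are developed in impredicative systems. Many of their proofs would be accepted by a predicative system if someone supplied the universe levels. *Predicativization* is the problem of supplying them automatically, or of showing that this cannot be done.

**Elaboration by unification.** Felicissimo and Blanqui [FB24] erase the universes of each entry of a library, collect the equations that its levels must satisfy, and solve them by unification. The variables that remain become level parameters of the entry. With this method they translated Matita's arithmetic library to Agda.

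The method can nevertheless fail on a library that has a translation. The equation $\mathsf S\,i=j\sqcup k$ has unifiers but no most general one, and it arises from actual terms [FB24, §6]. It seems that one must either commit to a solution that a later entry may contradict, or duplicate the entry for each solution. It was therefore not known whether the existence of a translation is decidable, whether one target entry per source entry is always enough, or whether there is a best translation.

**A complete and principal translation.** We answer the three questions positively. Call a library *predicativizable* if levels can be assigned to it when each entry may be copied as often as needed.

> **Theorem A** (Theorem 4.1). It is decidable whether a library is predicativizable. If it is, one can compute a number $K$ and an elaboration that uses neither copies nor constraints, and of which every level assignment becomes an instance once its levels are raised by $K$.

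So, up to a shift, constraint-free polymorphism is as expressive as duplication and as prenex polymorphism with constraints. The algorithm does not assume that its input is well typed or normalizing.

**The cost of completeness.** Type checking alone has non-elementary complexity in dependent type theory. To measure the cost of the levels, we turn to System F.

> **Theorem B** (Theorem 5.1). Predicativizability of System F libraries is EXPTIME-complete. An elaboration without copies can be computed in exponential time whenever one exists.

**Beyond prenex polymorphism.** Agda also allows level quantifiers inside types, and recursive calls at new levels. No complete translation can exploit these features.

> **Theorem C** (Theorem 6.1 and Corollary 6.5). With higher-rank level polymorphism, it is undecidable whether a closed System F term can be annotated with levels. With prenex polymorphism and polymorphic recursion, the same holds for a single recursive definition.

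**Earlier work.** These theorems are the counterparts, for universe levels, of classical results about types: principal types and EXPTIME-completeness for ML [DM82, Mai90], and undecidability for System F and for polymorphic recursion [Wel99, Hen93, KTU93]. Those results do not transfer, since here all types are given and only levels are missing.

Existing complete approaches keep the constraints. They are attached to definitions in [HP91, ST14], and recent work on Rocq extends this to all level expressions [Roc26]. Bezem and Coquand [BC22] decide the consistency of a given set of constraints in polynomial time. Bezem, Coquand, Dybjer and Escardó [BCDE23] observe that the constraint $i<j$ can be eliminated by substitution, and cite the lack of most general unifiers as a reason for having constraints in general. They also propose to work without the level $0$, an idea that we use.

The uniform shift is McBride's *displacement* [McB12], studied in [HAM23, CW23] as a mechanism for polymorphism. We use it instead to compare elaborations. Lemma 4.3 is a version of known facts on max-plus systems [BH84, BNR08]. Our encoding of counters follows the undecidability proofs for weighted automata [Kro94, ABK11]. To our knowledge, Theorems A, B and C are new.

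**Outline.** Section 2 defines the target theory and the problem. Section 3 presents the main idea on an example. Sections 4, 5 and 6 prove the three theorems, and Section 7 concludes.

## 2. A universe-polymorphic predicative theory

We use the target theory of [FB24], presented directly as a pure type system rather than through its Dedukti encoding.

### 2.1. Levels

Levels are given by $l::=i\mid 0\mid \mathsf S\,l\mid l\sqcup l'$, and $n+l$ stands for $\mathsf S^n l$. We identify two levels when they take the same value under every valuation in $\mathbb N$, reading $\sqcup$ as maximum.

By [FB24, §6.1], every level has a unique canonical form
$$l=l\langle 0\rangle\sqcup\bigsqcup_j\,(l\langle j\rangle+j).$$
Here $l\langle0\rangle\in\mathbb N$, and the coefficients $l\langle j\rangle\in\mathbb N\cup\{-\infty\}$ are at most $l\langle 0\rangle$ and almost all equal to $-\infty$. Every such family of coefficients defines a level. The operations $\mathsf S$ and $\sqcup$ act coefficientwise.

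A level is *zero-free* if it can be written without $0$. Such a level can be evaluated at any vector $v$ over $\mathbb Z\cup\{-\infty\}$, by $l(v)=\max_i(l\langle i\rangle+v_i)$. For a substitution $\theta$, and for $j$ a variable or $0$, let $\theta\langle j\rangle$ be the vector $(\theta(i)\langle j\rangle)_i$. Let $K+\theta$ be the substitution $i\mapsto K+\theta(i)$. For zero-free $l$ we have
$$l[K+\theta]=K+l[\theta],\qquad l[\theta]\langle j\rangle=l(\theta\langle j\rangle).\tag{1}$$

### 2.2. Terms and typing

Terms are given by
$$t,u,A,B::=x\mid c[\vec l\,]\mid \mathsf U_l\mid \Pi x{:}A.B\mid\lambda x{:}A.t\mid t\,u .$$
A *signature* is a sequence of axioms $c[\vec\imath\,]:A_c$ and definitions $c[\vec\imath\,]:A_c:=t_c$, whose level variables are among the parameters $\vec\imath$. We write $A_c[\vec l\,]$ for $A_c[\vec l/\vec\imath\,]$.

The typing rules are those of a pure type system [Bar92] with $\mathsf U_l:\mathsf U_{\mathsf S l}$, and with $\Pi x{:}A.B:\mathsf U_{l\sqcup m}$ when $A:\mathsf U_l$ and $B:\mathsf U_m$. We add $c[\vec l\,]:A_c[\vec l\,]$. Conversion is generated by $\beta$ and by the $\delta$-rules $c[\vec l\,]\to t_c[\vec l\,]$. There is no cumulativity. If $A:\mathsf U_l$, we call $l$ the *sort* of $A$.

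An entry is *valid* over a signature if $A_c$ has a sort and, for a definition, $t_c:A_c$, in the empty context. A signature is *well-formed* if each entry is valid over the preceding ones.

**Proposition 2.1** (Basic metaproperties). *Over a well-formed signature:*

1. *Confluence, subject reduction, inversion, strengthening and uniqueness of types hold.*
2. *Typing is stable under level substitution. The reducts of $t[\theta]$ are exactly the terms $t'[\theta]$ with $t'$ a reduct of $t$.*
3. *If some instance $t[\theta]$ is typable, then $t$ is strongly normalizing.*

*Proof.* The theory is a functional pure type system with global definitions, each instance $c[\vec l\,]$ being one constant. So (1) is standard [Bar92, SP94]. Point (2) is immediate, as no reduction rule inspects a level.

For (3), by (2) we may assume that $t$ is typable and that all levels in its derivation are closed. Unfolding all definitions maps a $\beta$-step to at least one $\beta$-step and a $\delta$-step to an equality, and $\delta$ alone terminates. The unfolded term is typable in Luo's Extended Calculus of Constructions, with the finitely many axiom instances that are used taken as variables. That calculus is strongly normalizing [Luo90]. ∎

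### 2.3. Libraries and their elaborations

The *skeleton* of a term is obtained by erasing all its levels, and the term is an *annotation* of its skeleton. A *library* is a finite sequence of entries $c:A$ or $c:A:=t$ made of closed skeletons, each mentioning only earlier constants. A development in any pure type system gives a library, by replacing each sort with $\mathsf U$.

**Definition 2.2.** Let $\Phi$ be a library with $n$ entries.

- An *elaboration* of $\Phi$ is a well-formed signature whose skeleton is $\Phi$.
- A *stratification* of $\Phi$ is a sequence $\Psi_1,\dots,\Psi_n$ of non-empty, possibly infinite, sets of entries with distinct names, called *copies*. Each copy in $\Psi_k$ must be valid over $\Psi_1\cup\dots\cup\Psi_{k-1}$. Its skeleton must be the $k$-th entry of $\Phi$ once all copies are renamed to their originals.
- $\Phi$ is *predicativizable* if it has a stratification.

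An elaboration is a stratification with one copy per entry. Stratifications also account for non-cumulative prenex polymorphism with satisfiable constraints: take as copies of an entry all its closed instances that satisfy its constraints.

**Definition 2.3.** An *embedding with shift $K$* of a stratification $\Psi$ into an elaboration $\Sigma$ assigns to each copy $d[\vec\jmath\,]$ of a constant $c$ a list of levels $\vec l_d$ over $\vec\jmath$. It induces a translation $h$ that commutes with the other term formers and is given by
$$h(\mathsf U_l)=\mathsf U_{K+l},\qquad h(d[\vec m])=c\big[\vec l_d[\vec m/\vec\jmath\,]\big].$$
We require $h(A_d)=A_c[\vec l_d]$ and, for definitions, $h(t_d)=t_c[\vec l_d]$.

**Lemma 2.4.** *The translation $h$ preserves typing. If all levels in $\Sigma$ are zero-free, then for every $b\in\mathbb N$ the lists $b+\vec l_d$ form an embedding with shift $K+b$. Its translation $b+h$ is $h$ followed by adding $b$ to all levels.*

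*Proof.* The map $h$ commutes with term and level substitution, so it preserves $\beta$- and $\delta$-steps. The map $l\mapsto K+l$ commutes with $\mathsf S$ and $\sqcup$. The first claim follows by induction on derivations. The second follows from (1). ∎

## 3. An informal look at shifting

Let $\bot_m=\Pi Y{:}\mathsf U_m.Y$, and consider the System F term
$$\lambda A{:}\mathsf U_j.\ \lambda B{:}\mathsf U_k.\ \lambda C{:}\mathsf U_i.\ \lambda f{:}C\to A.\ \lambda y{:}\bot_m.\ \ y\,(A\to B)\,\big(f\,(y\,\bot_{i'}\,C)\big).$$
It is typable exactly when $m=j\sqcup k$, $m=\mathsf S\,i'$ and $i'=i$. This leaves the equation
$$\mathsf S\,i=j\sqcup k .$$
Both $(i,j,k)=(0,1,0)$ and $(0,0,1)$ are solutions. A unifier having both as instances would give, with its variables set to $0$, a solution below both. But $(0,0,0)$ is not a solution. This is the obstruction found in [FB24].

Now consider the unifier
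$$\sigma=\{\,i\mapsto \alpha\sqcup\beta,\quad j\mapsto \mathsf S\,\alpha,\quad k\mapsto\mathsf S\,\beta\,\}.$$
Its closed instances are all the solutions with $j,k\ge1$. It misses $(0,1,0)$, but it reaches $(1,2,1)$, which is the same solution one universe higher.

No typing rule mentions the bottom universe. So if a later entry needs the solution $(0,1,0)$, we can raise the entire library by one and use $(1,2,1)$ instead. Choosing $\sigma$ loses nothing, and the choice can be made without seeing the rest of the library. We now show that such a choice always exists.

## 4. Principal elaboration

**Theorem 4.1.** *There is an algorithm that terminates on every library $\Phi$. If $\Phi$ is not predicativizable, it reports this. Otherwise it returns a zero-free elaboration $\Phi^*$ and a number $K$ such that every stratification of $\Phi$ embeds into $\Phi^*$ with shift $K$.*

### 4.1. Computing constraints

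Fix a well-formed zero-free signature $\Sigma$. A *problem* $\mathcal C$ is a finite set of equations between zero-free levels. We write $\theta\vDash\mathcal C$ when $\theta$ is a unifier of $\mathcal C$. The existence of a unifier is decidable, as we show in Lemma 4.3.

The procedure below maintains a current problem. The instruction $\mathsf{match}(A,A')$ takes two normal forms and fails if their skeletons differ. Otherwise it adds the equations between corresponding levels, and fails if the problem no longer has a unifier. Checking solvability along the way is the technique of [HP91], suggested for this setting in [FB24, §5.2].

Write $\mathsf{nf}$ for the $\beta\delta$-normal form. On zero-free terms and contexts, define:

- $\mathsf{inf}(\Gamma,x)=\mathsf{nf}(\Gamma(x))$, $\ \mathsf{inf}(\Gamma,c[\vec l\,])=\mathsf{nf}(A_c[\vec l\,])$ and $\mathsf{inf}(\Gamma,\mathsf U_l)=\mathsf U_{\mathsf Sl}$.
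- $\mathsf{inf}(\Gamma,\Pi x{:}A.B)=\mathsf U_{l\sqcup m}$ if $\mathsf{inf}(\Gamma,A)=\mathsf U_l$ and $\mathsf{inf}((\Gamma,x{:}A),B)=\mathsf U_m$.
- $\mathsf{inf}(\Gamma,\lambda x{:}A.t)=\Pi x{:}\mathsf{nf}(A).B$ if $\mathsf{inf}(\Gamma,A)=\mathsf U_l$ and $\mathsf{inf}((\Gamma,x{:}A),t)=B$.
- $\mathsf{inf}(\Gamma,t\,u)=\mathsf{nf}(B[u/x])$ if $\mathsf{inf}(\Gamma,t)=\Pi x{:}A.B$, $\ \mathsf{inf}(\Gamma,u)=A'$ and $\mathsf{match}(A,A')$ succeeds.

Conditions are evaluated from left to right, before the result. The call fails if one of them does not hold.

**Lemma 4.2.** *Start $\mathsf{inf}(\Gamma,t)$ with a solvable problem $\mathcal D$ such that $\Gamma[\theta]$ is well-formed for all $\theta\vDash\mathcal D$. Then the call terminates.*

- *If it fails, then $t[\theta]$ is typable in $\Gamma[\theta]$ for no $\theta\vDash \mathcal D$.*
- *If it returns $B$ with final problem $\mathcal C$, then $\mathcal C$ is solvable. For $\theta\vDash\mathcal D$, the term $t[\theta]$ is typable in $\Gamma[\theta]$ if and only if $\theta\vDash\mathcal C$, and it then has type $B[\theta]$.*

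*Proof.* By induction on $t$. By Proposition 2.1(2), instances of normal forms are normal. So, by confluence, two normal forms become convertible under $\theta$ exactly when they have the same skeleton and $\theta$ unifies their corresponding levels.

By inversion and uniqueness of types, the conditions in each clause are then necessary and sufficient for typability under $\theta$. For abstractions, note that every type has a sort and every pair of sorts allows a product. The induction hypothesis for $A$ gives the precondition of the calls in the context $\Gamma,x{:}A$.

Finally, the current problem is always solvable, and each term that we normalize is typable under any of its unifiers. So each normalization terminates, by Proposition 2.1(3). ∎

Given a library entry $c:A:=t$, form *schematic terms* $A^\circ,t^\circ$ by putting a fresh variable on each $\mathsf U$ and in each level argument of each constant. Let $I$ be the set of these variables. Run $\mathsf{inf}$ on $A^\circ$ and check that the result is a universe. Then run it on $t^\circ$ and match the result with $\mathsf{nf}(A^\circ)$. For an axiom, omit $t^\circ$ here and below.

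If this fails, no annotation of the entry is valid over $\Sigma$. Otherwise we get a solvable problem $\mathcal C$ over $I$ such that
$$A^\circ[\theta],\ t^\circ[\theta]\text{ form a valid entry over }\Sigma\iff\theta\vDash\mathcal C.\tag{2}$$

### 4.2. Solving the constraints up to a shift

A *solution* of $\mathcal C$ is a vector $v\in(\mathbb Z\cup\{-\infty\})^I$ at which both sides of each equation take the same value. Adding an integer to all coordinates preserves solutions. By (1), $\theta\vDash\mathcal C$ if and only if every $\theta\langle j\rangle$ is a solution.

A set $G$ of vectors *spans* $v$ if, for each $i$ with $v_i$ finite, there are $g\in G$ and $\lambda\in\mathbb Z$ with $\lambda+g\le v$ and $\lambda+g_i=v_i$.

**Lemma 4.3.** *Let $\mathcal C$ have $n\geq 1$ variables and coefficients at most $w$, and let $b=(n-1)(w+1)$. Let $G(\mathcal C)$ be the set of solutions in $\{-\infty,0,\dots,b\}^I$ with at least one finite coordinate.*

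1. *$G(\mathcal C)$ spans every solution.*
2. *$\mathcal C$ has a unifier if and only if it has a solution in $\{0,\dots,b\}^I$. One can find such a solution, or show that there is none, in time polynomial in $w$ and the size of $\mathcal C$.*

*Proof.* (1) Let $v$ be a solution with $v_i$ finite. Suppose that two consecutive finite values $p<q$ of its coordinates satisfy $q-p>w+1$. Let $H$ be the set of variables with value at least $q$.

A side of an equation that mentions no variable of $H$ has value at most $p+w$. A side that mentions one has value at least $q$, and this value is determined by the variables of $H$. So in each equation either both sides mention $H$ or neither does. Hence each of the following operations gives a new solution:

- setting all coordinates outside $H$ to $-\infty$;
- decreasing all coordinates in $H$ by one.

Apply the first if $i\in H$, and the second otherwise. No coordinate increases, and $v_i$ is unchanged. Either a finite coordinate disappears or the spread of the finite coordinates decreases, so the process stops.

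At the end, consecutive finite values differ by at most $w+1$. Subtracting the least finite value $\lambda$ gives the required $g\in G(\mathcal C)$.

(2) A solution in $\mathbb N^I$ is a closed unifier. Conversely, a unifier $\theta$ gives the finite solution $\theta\langle0\rangle$. Apply the process above with $i$ a minimal coordinate. Only the second operation is used, and we obtain a solution in $\{0,\dots,b\}^I$.

To search for one, split the equations into inequalities $m+i\le l$. Start with all coordinates equal to $b$, and decrement $v_i$ whenever such an inequality fails. Every solution in $\{0,\dots,b\}^I$ stays below $v$. After at most $n(b+1)$ steps, either $v$ is a solution or some coordinate is negative. ∎

**Lemma 4.4** (Merging). *Let $G$ be a finite set of solutions of $\mathcal C$ in $\{-\infty,0,\dots,b\}^I$. Assume that each $g\in G$ has a finite coordinate, and that each coordinate is finite in some $g\in G$. With fresh variables $\alpha_g$, let*
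$$\sigma_G(i)=\bigsqcup_{g\in G,\ g_i\ne-\infty}(g_i+\alpha_g).$$
*Then $\sigma_G$ is a zero-free unifier of $\mathcal C$. If $G$ spans every $\tau\langle j\rangle$, then $\sigma_G[\rho]=b+\tau$ for some $\rho$ that uses only variables occurring in the levels $\tau(i)$.*

*Proof.* For zero-free $l$ we have $l[\sigma_G]=\bigsqcup_g(l(g)+\alpha_g)$, so $\sigma_G$ is a unifier. Define $\rho$ by its coefficients:
$$\rho(\alpha_g)\langle j\rangle=\min\{\,b+\tau(i)\langle j\rangle-g_i\mid g_i\neq-\infty\,\}.$$
These lie in $\mathbb N\cup\{-\infty\}$, because $g_i\le b$. The coefficient at $0$ is finite and bounds the others. The coefficient at $j$ is $-\infty$ when $j$ occurs in no $\tau(i)$. So $\rho(\alpha_g)$ is a level. By construction,
$$\sigma_G(i)[\rho]\langle j\rangle=\max_g\big(g_i+\rho(\alpha_g)\langle j\rangle\big)\le b+\tau(i)\langle j\rangle .$$
If the right-hand side is finite, take $g$ and $\lambda$ with $\lambda+g\le\tau\langle j\rangle$ and equality at $i$. Then $\rho(\alpha_g)\langle j\rangle\ge b+\lambda$, so the bound is attained. ∎

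**Example 4.5.** The vectors $(0,1,-\infty)$ and $(0,-\infty,1)$ span all solutions of $\mathsf S\,i=j\sqcup k$. Merging them gives the unifier $\sigma$ of Section 3, with $b=1$.

### 4.3. Putting everything together

*Proof of Theorem 4.1.* We process the entries in order, starting from the empty signature and $K=0$. Suppose that $\Phi^*$ and $K$ have been computed for a prefix $\Phi$, and let $c:A:=t$ be the next entry. Compute $A^\circ$, $t^\circ$ and $\mathcal C$ over $\Phi^*$, as in Section 4.1.

Let $\Psi$ be any stratification of the extended library. Its restriction to $\Phi$ has an embedding $h$ into $\Phi^*$ with shift $K$. Let $d$ be a copy of $c$ in $\Psi$. The terms $h(A_d)$ and $h(t_d)$ are annotations of $A$ and $t$, so for some substitution $\tau_d$,
$$h(A_d)=A^\circ[\tau_d],\qquad h(t_d)=t^\circ[\tau_d].$$
By Lemma 2.4, these terms form a valid entry over $\Phi^*$. Hence the computation of $\mathcal C$ succeeds, and $\tau_d\vDash \mathcal C$ by (2).

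So if the computation fails, the extended library has no stratification, and neither has the whole input. The algorithm reports this.

Otherwise, let $G=G(\mathcal C)$ and $b$ be as in Lemma 4.3. As $\mathcal C$ is solvable, $G$ contains a vector that is finite everywhere, so Lemma 4.4 applies. The algorithm appends to $\Phi^*$ the entry
$$c[(\alpha_g)_{g\in G}]:A^\circ[\sigma_G]:=t^\circ[\sigma_G]$$
and replaces $K$ by $K+b$. The new entry is zero-free, and it is valid by (2).

It remains to embed $\Psi$. On the prefix we use $b+h$, which is an embedding by Lemma 2.4. For a copy $d$ of $c$, Lemmas 4.3 and 4.4 give $\rho_d$ with $\sigma_G[\rho_d]=b+\tau_d$. We set $\vec l_d=(\rho_d(\alpha_g))_{g\in G}$. Then
$$(b+h)(A_d)=A^\circ[b+\tau_d]=A^\circ[\sigma_G][\rho_d],$$
and likewise for $t_d$. This is the condition of Definition 2.3. ∎

**Remark 4.6.** A user may wish to restrict the levels of an entry, for instance to keep an axiom from becoming too general [FB24, §7]. Any zero-free equations between the levels of its occurrences of $\mathsf U$ can be added to $\mathcal C$. Embeddings preserve such equations, so Theorem 4.1 then holds for the stratifications that satisfy them.

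Principality can be costly, since $G(\mathcal C)$ may be exponentially large at each entry. If we only need to cover one given stratification, fewer parameters suffice.

**Proposition 4.7.** *Let $\Phi$ have size $N$. Suppose that we are given a stratification of $\Phi$ with $m$ copies in total, all without parameters, and with levels at most $M$. Then an elaboration of $\Phi$ can be computed in time polynomial in $m$, $M$ and $2^N$.*

*Proof.* Follow the previous proof for this single stratification. Each $\tau_d$ is now closed, so we can take for $G$ the set of the vectors $\tau_d\langle 0\rangle$. These are known to be solutions, so $\mathcal C$ need not be computed. Each constant gets at most $m$ parameters.

Let $b$ bound $K+M$ and all the levels $\vec l_d$ chosen so far. Then $b$ bounds the vectors in $G$, so we can use it in Lemma 4.4. After this step, $2b$ is such a bound. Hence all numbers stay below $2^NM$. ∎

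## 5. The cost of predicativization

An *F-library* consists of type abbreviations $a:\mathsf U:=A$ and term definitions $c:A:=t$ that are well typed in Church-style System F. We write $\forall Y.A$ as $\Pi Y{:}\mathsf U.A$. These libraries lie within the impredicative source theory $\mathbb I$ of [FB24]. From now on,
$$\bot=\Pi Y{:}\mathsf U.Y,\qquad \mathsf I=\Pi Y{:}\mathsf U.\,Y\to Y,\qquad \mathsf{id}=\lambda Y{:}\mathsf U.\lambda y{:}Y.y .$$

**Theorem 5.1.** *Predicativizability of F-libraries is EXPTIME-complete. For a predicativizable F-library of size $N$, an elaboration can be computed in time $2^{O(N^2)}$.*

### 5.1. The upper bound

The *unfolding* of an abbreviation is its body. The unfolding of a term definition $c:A:=t$ is $(\lambda y{:}A.y)\,t$. In both cases, all constants are recursively replaced by their unfoldings.

**Lemma 5.2.** *An F-library is predicativizable if and only if the unfolding of each entry has a typable annotation.*

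*Proof.* Replacing a closed subterm by a convertible closed term of the same type preserves typing, by induction on the surrounding term. So unfolding a copy in a stratification gives a typable annotation.

Conversely, take typable annotations and set all their level variables to $0$. Each occurrence of an unfolded constant, at any depth, is a closed typable subterm. From the innermost outwards, declare a copy without parameters for each occurrence, reading its type and body off the annotation, and replace the occurrence by that copy. These copies form a stratification. ∎

Unfoldings have size $2^{O(N)}$. Run $\mathsf{inf}$ on their schematic annotations. No type contains a redex, so no reduction takes place.

The type inferred for an unfolded term constant is its declared type. Every other inferred type is therefore built from annotations by at most $N$ abstractions and substitutions. Each of these multiplies the size by at most $2^{O(N)}$, so all types have size $2^{O(N^2)}$.

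The resulting problems have $2^{O(N)}$ variables and coefficients at most $1$. By Lemma 4.3(2), they are solved in time $2^{O(N^2)}$, with levels bounded by $2^{O(N)}$. The proof of Lemma 5.2 then gives a stratification with $2^{O(N)}$ copies, and Proposition 4.7 turns it into an elaboration.

### 5.2. Computing with levels in System F

Both of our lower bounds use terms whose typability forces a computation on levels. *Expressions* over registers $1,\dots,n$ are given by
$$e::=k\mid\mathsf S(e_1\sqcup\dots\sqcup e_m)\qquad(m\geq1).$$
We work in a context with $X_k:\mathsf U$ and $x_k:X_k$ for each register $k$, and define System F terms $a_e$ of type $A_e$.

For a register, let $A_k=X_k$ and $a_k=x_k$. For a list $L=(e_1,\dots,e_m)$ whose leftmost register is $k$, and for $e=\mathsf S(\bigsqcup L)$, let
$$P_L(u)=y\ (A_{e_1}\to\dots\to A_{e_m}\to X_k\to X_k)\ a_{e_1}\cdots a_{e_m}\ u,$$
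$$A_e=\bot\to X_k,\qquad a_e=\lambda y{:}\bot.\,P_L(x_k).$$
For two lists $L,L'$ with the same leftmost register $k$, let
$$\mathsf{test}(L,L')=\lambda y{:}\bot.\,P_L(P_{L'}(x_k)),$$
which has type $\bot\to X_k$.

**Lemma 5.3.** *Suppose that $X_k:\mathsf U_{v_k}$ and $x_k:X_k$ for each $k$. Then $a_e$ has exactly one typable annotation, and its type is an annotation of $A_e$ of sort $e(v)$. The term $\mathsf{test}(L,L')$ has a typable annotation if and only if $\bigsqcup L(v)=\bigsqcup L'(v)$.*

*Proof.* By induction on expressions. Annotate the type of $y$ as $\bot_c$. In $P_L(u)$, the types of the arguments $a_{e_j}$ determine the annotations of the $A_{e_j}$. The type argument of $y$ then has sort $\bigsqcup L(v)\sqcup v_k$, which equals $\bigsqcup L(v)$ because $k$ occurs in $L$.

So, for $u:X_k$, the term $P_L(u)$ is typable exactly when $c=\bigsqcup L(v)$. In that case $\bot_c\to X_k$ has sort $\mathsf S\,c$. Both claims follow. ∎

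### 5.3. The lower bound

We use that EXPTIME equals alternating polynomial space [CKS81]. Fix an alternating polynomial-space machine in which every non-halting configuration has two successors, and fix an input. Encode configurations cell by cell as binary words of polynomial length $n$, and let $u_0$ be the initial one. Consider the following quadruples of words:

- $(u,v,v',u_0)$, for $u$ existential with successors $v,v'$;
- $(u,v,v,u_0)$, for $u$ universal and $v$ a successor of $u$;
- $(u,u_0,u_0,u_0)$, for $u$ a rejecting halting configuration.

A step changes only a bounded number of adjacent cells. So we can build in polynomial time a nondeterministic automaton over $\{0,1\}^4$, with initial state $q_0$, that accepts exactly these quadruples among those of length $n$.

**Lemma 5.4.** *The machine accepts if and only if there is $\xi:\{0,1\}^n\to\mathbb N$ with $\xi(u_1)<\max(\xi(u_2),\xi(u_3),\xi(u_4))$ for all these quadruples.*

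*Proof.* Call a configuration *winning* if the machine accepts from it. Its *rank* is then the least height of an accepting computation tree, which is less than $2^n$.

If $u_0$ is winning, let $\xi(u)=2^n-\mathrm{rank}(u)$ for winning $u$, and $\xi(u)=0$ otherwise. A quadruple starting with a winning configuration contains one of smaller rank. The other quadruples are satisfied because $\xi(u_0)>0$.

If $u_0$ is not winning, every non-winning configuration starts a quadruple made of non-winning configurations. One that maximizes $\xi$ violates its inequality. ∎

We now build the library. Write $t;u$ for $(\lambda z{:}A.u)\,t$, where $z$ is fresh and $A$ is the System F type of $t$. The operator associates to the right. The annotation of $A$ can always be chosen to be the type of $t$, so $t;u$ imposes only the constraints of $t$ and of $u$.

Declare the abbreviations $T_0:=\mathsf I$ and $T_{k+1}:=T_k\to T_k$ for $k<n$. A closed annotation of the unfolding of $T_k$ is a function $\{0,1\}^k\to\mathbb N$, where $0$ selects the domain and $1$ the codomain. For each state $q$ and each $k\le n$ we define
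$$Q_{q,k}:T_k\to T_k\to T_k\to T_k\to\mathsf I\ :=\ \lambda y_1y_2y_3y_4{:}T_k.\ (s_1;\dots;s_p;\mathsf{id}),$$
with the following terms $s_1,\dots,s_p$.

- If $k=0$ and $q$ is not final, there are none.
- If $k=0$ and $q$ is final, there is one:
$$\lambda X_1\dots X_4{:}\mathsf U.\ \lambda x_1{:}X_1\dots\lambda x_4{:}X_4.\ \ y_1X_1;\dots;y_4X_4;\ \mathsf{test}(L,L').$$
Here $L$ lists the registers $2,3,4$, and $L'$ is $L$ followed by $\mathsf S$ applied to register $1$.
- If $k>0$, there is one for each transition from $q$ to a state $q'$ on a letter $(b_1,\dots,b_4)$:
$$\lambda z_1\dots z_4{:}T_{k-1}.\ \ y_1z_1;\dots;y_4z_4;\ Q_{q',k-1}\,w_1\,w_2\,w_3\,w_4 .$$
Here $w_j=z_j$ if $b_j=0$, and $w_j=y_jz_j$ if $b_j=1$.

The last entry is $\mathsf{main}:\mathsf I:=(\lambda y{:}T_n.\,Q_{q_0,n}\,y\,y\,y\,y);\mathsf{id}$. The library has polynomial size.

We claim that the unfolding of $Q_{q,k}$ has a typable annotation with argument types $\xi_1,\dots,\xi_4$ if and only if
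$$\xi_1(u_1)<\max(\xi_2(u_2),\xi_3(u_3),\xi_4(u_4))$$
for all quadruples of length $k$ accepted from $q$.

For $k=0$, the term $y_jX_j$ forces the level of $X_j$ to be the value of $\xi_j$, and we apply Lemma 5.3. For $k>0$, the term $y_jz_j$ forces $z_j$ to have the domain type of $y_j$. So $w_j$ has the type $u\mapsto\xi_j(b_ju)$, and the claim follows by induction.

Every $Q_{q,k}$ can thus be annotated, by taking $\xi_1=0$ and $\xi_2=\xi_3=\xi_4=1$. By Lemma 5.4, $\mathsf{main}$ can be annotated if and only if the machine accepts. With Lemma 5.2, this completes the proof of Theorem 5.1. ∎

## 6. Beyond prenex polymorphism

### 6.1. A higher-rank theory

The theory $\mathbb H$ extends that of Section 2 with level products $\forall i.A$, level abstractions $\Lambda i.t$ and level applications $t\cdot l$, as in [BCDE23]. It also has universes $\mathsf U_{\omega+n}$ for $n\in\mathbb N$, modelled on those of Agda. Their indices lie above all levels, and $\mathsf S$ and $\sqcup$ extend to them in the obvious way.

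We add the reduction $(\Lambda i.t)\cdot l\to t[l/i]$ and the following rules, where $i$ is not free in $\Gamma$ in the first two:
$$\frac{\Gamma\vdash A:\mathsf U_\kappa}{\Gamma\vdash\forall i.A:\mathsf U_{\kappa\sqcup\omega}}\qquad\frac{\Gamma\vdash t:A}{\Gamma\vdash\Lambda i.t:\forall i.A}\qquad\frac{\Gamma\vdash t:\forall i.A}{\Gamma\vdash t\cdot l:A[l/i]}$$
Levels contain no terms, so Proposition 2.1(1) and stability under level substitution keep their usual proofs. We do not need normalization. Skeletons now also erase $\forall i$, $\Lambda i$ and $\cdot\,l$.

We consider deterministic two-counter machines started at $(s_0,0,0)$. A transition $(s,\mathit{op},s')$ increments a counter, decrements a positive counter, or checks that a counter is zero. At most one transition is enabled in each configuration, and none leaves the states $\mathsf{acc}$ and $\mathsf{rej}$. Since these machines simulate Turing machines [Min67], no decidable set contains all the machines that reach $\mathsf{acc}$ and none that reach $\mathsf{rej}$.

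**Theorem 6.1.** *From a two-counter machine one can compute a closed System F term $M$ with the following properties.*

1. *If the machine accepts, then $M$ has an annotation that is typable in $\mathbb H$ and mentions no $\mathsf U_{\omega+n}$.*
2. *If the machine rejects, then no annotation of $M$ is typable in $\mathbb H$.*

*Hence it is undecidable whether a closed System F term has a typable annotation in $\mathbb H$.*

The idea is that the instances of a level-polymorphic type form a set of vectors. We force this set to be an invariant of the machine.

### 6.2. Encoding counter machines

We use a clock register $z$, a register $\mathit{err}$, registers $p_j,q_j$ for the counters $j=1,2$, and a register $n_r$ for each state $r$. Let $n$ be the number of registers. The configuration $(s,m_1,m_2)$ at time $t$ is *encoded* by the vector with
$$z=\mathit{err}=n_s=t,\qquad n_r=t+1\ \ (r\ne s),\qquad p_j=t+m_j,\qquad q_j=t-m_j .$$
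Let $g_0$ encode the initial configuration at time $0$. A vector is *faulty* if $\mathit{err}\ge z+1$.

Let $\delta=(s,\mathit{op},s')$ be a transition that changes counter $j$ by $d_j\in\{-1,0,1\}$. Its *update* $\mu_\delta$ is
$$z'=z+1,\qquad p_j'=p_j+1+d_j,\qquad q_j'=q_j+1-d_j,$$
$$n'_{s'}=z+1,\qquad n'_r=z+2\ \ (r\neq s'),\qquad \mathit{err}'=\mathsf S(\mathit{err}\sqcup n_s\sqcup\chi).$$
Here $\chi$ is $p_j$ for a zero test on counter $j$, is $\mathsf S\,q_j$ for a decrement of counter $j$, and is absent for an increment.

We add the update $\mu_0(v)=v_z+g_0$. Let $\mathcal U$ consist of $\mu_0$, the $\mu_\delta$, and $1+\mu$ for each of these updates $\mu$. All their components are expressions in the sense of Section 5.2. Finally, consider the condition
$$z+1\le \mathit{err}\sqcup n_{\mathsf{rej}}.\tag{3}$$

**Lemma 6.2.** *Let $v$ encode a configuration.*

1. *If $\delta$ is enabled, then $\mu_\delta(v)$ encodes the next configuration. Otherwise $\mu_\delta(v)$ is faulty.*
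2. *The vector $v$ satisfies (3) if and only if its state is not $\mathsf{rej}$.*
3. *Faulty vectors satisfy (3), and each $\mu_\delta$ maps them to faulty vectors.*

*Proof.* At time $t$, we have $n_s>t$ exactly when the state is not $s$. We have $p_j>t$ exactly when $m_j>0$, and $q_j+1>t$ exactly when $m_j=0$. So $\mathit{err}'=t+1$ if $\delta$ is enabled, and $\mathit{err}'\geq t+2$ otherwise. The other claims are immediate. ∎

We now define $M$. Let
$$E=\Pi X_1\dots X_n\,Z{:}\mathsf U.\ X_1\to\dots\to X_n\to Z\to\mathsf I .$$
Enumerate $\mathcal U$ as $\mu^1,\dots,\mu^p$. Let $b_0$ be the term $\mathsf{test}\big((\mathit{err},n_{\mathsf{rej}}),(\mathit{err},n_{\mathsf{rej}},\mathsf Sz)\big)$, which expresses (3), and let $B_0$ be its type. With a variable $f:E$, define for $j=1,\dots,p$
$$b_j=f\ A_{\mu^j_1}\cdots A_{\mu^j_n}\ B_{j-1}\ a_{\mu^j_1}\cdots a_{\mu^j_n}\ b_{j-1},\qquad B_j=\mathsf I .$$
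The argument $Z$ of $f$ serves only to chain these calls. Finally, let
$$\mathsf{body}=\lambda X_1\dots X_n\,Z{:}\mathsf U.\ \lambda x_1{:}X_1\dots\lambda x_n{:}X_n.\ \lambda x{:}Z.\ b_p,$$
$$M=\big(\lambda g{:}E\to E.\ \lambda y{:}E.\ \lambda h{:}\mathsf I.\ \ h\ \mathsf I\ h\ E\ (g\,(g\,y))\big)\ (\lambda f{:}E.\,\mathsf{body}).$$
This is a closed System F term.

We write $E(v,l,o)$ for the annotation of $E$ with levels $v$ on the $X_k$, level $l$ on $Z$ and level $o$ in $\mathsf I$. We write $\mathsf I_l$ for $\Pi Y{:}\mathsf U_l.Y\to Y$.

### 6.3. Accepting machines

Suppose that the machine accepts. Let $G$ consist of the following vectors:

- the encodings of the finitely many configurations of the run, each at its time;
- for each register $k\ne z$, the vector with $0$ at $k$ and $-\infty$ elsewhere;
- the vector with $z=0$, $\mathit{err}=1$ and $-\infty$ elsewhere.

All coordinates are in $\mathbb N\cup\{-\infty\}$, because a counter never exceeds the time. The vectors of the last two kinds are faulty. Every faulty vector over $\mathbb N\cup\{-\infty\}$ is a maximum of non-negative shifts of them.

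By Lemma 6.2, all vectors in $G$ satisfy (3). By the same lemma and the definition of $\mu_0$, for each $\mu\in\mathcal U$ and $g\in G$ we can write
$$\mu(g)=\max_{g'\in G}(\lambda_{gg'}+g')\qquad\text{with }\lambda_{gg'}\in\mathbb N\cup\{-\infty\}.$$
Also, $\mu(g_0)\ge g_0$ by inspection.

Let $N$ bound all coordinates in $G$, and consider the tuple of levels
$$\sigma=(N+g_0)\sqcup\bigsqcup_{g\in G}(g+\alpha_g),$$
where terms containing $-\infty$ are omitted. It satisfies (3), since this condition is preserved by shifts and maxima. For $\mu\in\mathcal U$, let
$$\rho_\mu(\alpha_{g'})=0\sqcup(N+\lambda_{g_0g'})\sqcup\bigsqcup_{g\in G}(\lambda_{gg'}+\alpha_g).$$
Since $\mu$ commutes with shifts and maxima,
$$\sigma[\rho_\mu]=(N+g_0)\sqcup\bigsqcup_{g'\in G}g'\sqcup\mu(\sigma)=\mu(\sigma).$$
The last equality holds because $g'\le N+g_0\le N+\mu(g_0)\le\mu(\sigma)$.

Let $T=\forall i\,\vec\alpha.\,E(\sigma,i,0)$. By Lemma 5.3, $\mathsf{body}$ has an annotation of type $E(\sigma,i,0)$ in the context $f:T$. In the call $b_j$, we instantiate $i$ with the sort of $B_{j-1}$ and $\vec\alpha$ with $\rho_{\mu^j}$. So $\lambda f.\,\mathsf{body}$ has an annotation of type $T\to T$.

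Take $g:T\to T$, $\ y:T$ and $h:\forall i.\mathsf I_i$. Let $E'$ be the instance of $T$ at $\vec 0$, and let $l$ be its sort. Then
$$(h\cdot\mathsf Sl)\ \ \mathsf I_l\ \ (h\cdot l)\ \ E'\ \ \big((g\,(g\,y))\cdot\vec0\,\big)$$
is typable. This proves Theorem 6.1(1).

### 6.4. Rejecting machines

An annotation may put level quantifiers anywhere, so we first have to control their positions. Contracting level redexes terminates and preserves skeletons and types. We therefore assume that annotations contain none. All the types below have System F skeletons, up to occurrences of $\mathsf U$, so these contractions bring them to normal form.

A type is *small* if its sort is a level, rather than some $\omega+n$. A product is small exactly when its domain and codomain are, and a level product is never small. By uniqueness of types, $A$ is small if and only if $A[\theta]$ is.

The *matrix* of a normal type is obtained by removing its leading level quantifiers. We will use the following direct consequence of the typing rules:

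> $(*)$ If $u'$ is obtained from $u$ by level applications and abstractions, then the matrix of the type of $u'$ is a level instance of the matrix of the type of $u$.

**Lemma 6.3.** *Suppose that all variables of the context have small types, except for $f:\forall\vec\alpha.A$ with $A$ small. Then a normal term of small type contains no $\forall$, no $\Lambda$ and no $\mathsf U_{\omega+n}$. Its only level applications instantiate all the quantifiers of $f$.*

*Proof.* By induction on the term. The types of $\forall i.B$, $\Lambda i.t$ and $\mathsf U_{\omega+n}$ are not small. If a product or an abstraction has a small type, then so do its components, and its bound variable has a small type too.

In a neutral term headed by $f$, the head must first receive all its level arguments. From then on, as for any other head variable, the current type is small. It is therefore not a level product, and the next argument is a term of small type. ∎

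In particular, the small annotations of $E$ and $\mathsf I$ are the types $E(v,l,o)$ and $\mathsf I_l$.

Suppose now that $M$ has a typable annotation. The type of $g$ has the form
$$\forall\vec\beta.\ \big((\forall\vec\alpha.E_1)\to(\forall\vec\gamma.E_2)\big),$$
where $E_1$ and $E_2$ are products with skeleton $E$. We keep bound level variables distinct from all others.

**Lemma 6.4.** *The types $E_1$ and $E_2$ are small. Let $\xi$ and $\eta$ be their tuples of levels on $X_1,\dots,X_n$. Then:*

1. *$\xi[\vec m/\vec\beta\,]$ is a level instance of $\eta$, for some $\vec m$ in which $\vec\alpha$ does not occur.*
2. *$\eta$ satisfies (3).*
3. *For each $\mu\in\mathcal U$, the tuple $\mu(\eta)$ is obtained from $\xi$ by substituting levels for $\vec\alpha$.*

*Proof.* We first examine the subterm $h\ \mathsf I\ h$. The matrix of the type of $h$ has the form $J=\Pi Y{:}(\forall\vec\delta.\mathsf U_\kappa).J'$. The first argument of $h$ is therefore $\Lambda\vec\delta.I'$, where $I'$ has skeleton $\mathsf I$ and its sort is an instance of $\kappa$.

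The domain and codomain in $J'$ have skeleton $Y$. So the type of the second argument, and the type of the result, both have as matrix a level instance of the matrix of $I'$.

Suppose that $\kappa=\omega+n$. Then the matrix of the type of the second argument has sort at most $\omega+n$. But this argument has skeleton $h$, so by $(*)$ the same matrix is an instance of $J$, whose sort is at least $\omega+n+1$. This is a contradiction.

So $\kappa$ is a level and $I'$ is small. Hence the function that is applied to the annotation of $E$ has a type $\mathsf I_l$. It follows that this annotation of $E$ is small, and it is the type of the annotation of $g\,(g\,y)$. By $(*)$ it is an instance of $E_2$, so $E_2$ is small.

Let the outer occurrence of $g$ be instantiated with $\vec m$. Its argument has type $\forall\vec\alpha.E_1[\vec m/\vec\beta\,]$, and is obtained from an application of $g$ by level applications and abstractions. By $(*)$, the type $E_1[\vec m/\vec\beta\,]$ is an instance of $E_2$. So $E_1$ is small, and (1) holds.

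The annotation of $\lambda f.\,\mathsf{body}$ has the same type as $g$. So it is $\Lambda\vec\beta.\,\lambda f{:}(\forall\vec\alpha.E_1).\,\Lambda\vec\gamma.\,u$, where $u$ is a normal annotation of $\mathsf{body}$ of type $E_2$.

By Lemma 6.3, $u$ is annotated as in the prenex theory, and every occurrence of $f$ is fully instantiated. Thus Lemma 5.3 applies, with $v=\eta$. The subterm $b_0$ gives (2). In $b_j$, the $k$-th type argument of $f$ must be the type of $a_{\mu^j_k}$, which has sort $\mu^j_k(\eta)$. This gives (3). ∎

*Proof of Theorem 6.1(2).* Let $V\subseteq\mathbb N^n$ be the set of values of $\eta$ under all valuations. We claim that if $v\in V$ and $\mu$ is $\mu_0$ or some $\mu_\delta$, then some shift of $\mu(v)$ is in $V$.

Write $\xi=\xi'\sqcup\xi''$, where $\xi'$ collects the terms of the canonical forms that involve $\vec\alpha$, and $\xi''$ collects the others. An empty join has value $-\infty$. Let $v=\eta(\nu)$. Lemma 6.4(3), applied to $\mu$ and to $1+\mu$, gives natural vectors $\vec a,\vec a'$ with
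$$\mu(v)=\xi'(\vec a)\sqcup\xi''(\nu),\qquad 1+\mu(v)=\xi'(\vec a')\sqcup\xi''(\nu).$$
The first equation shows that $\xi''(\nu)<1+\mu(v)$ in every coordinate. The second then shows that $\xi'(\vec a')=1+\mu(v)$.

Now evaluate $\xi[\vec m/\vec\beta\,]$ with $\vec\alpha$ set to $t+\vec a'$ and all other variables set to $0$. The part $\xi'$ has value $t+1+\mu(v)$, and the other part does not depend on $t$. For large $t$, the value is therefore $t+1+\mu(v)$. By Lemma 6.4(1) this vector is in $V$, which proves the claim.

So the set of all integer shifts of elements of $V$ is non-empty and closed under $\mu_0$ and the $\mu_\delta$. By Lemma 6.4(2), all its elements satisfy (3). Closure under $\mu_0$ shows that it contains $g_0$. By Lemma 6.2(1), it then contains the encoding of every configuration of the run. By Lemma 6.2(2), the machine never reaches $\mathsf{rej}$. ∎

The same construction applies to recursion in the prenex theory. Say that a recursive definition $c[\vec\alpha]:A:=t$ is *valid* if $A$ has a sort and $t:A$ when $c[\vec\alpha]:A$ is taken as an axiom. Thus recursive calls may use any levels.

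**Corollary 6.5.** *It is undecidable whether a single recursive System F definition has a valid prenex annotation.*

*Proof.* Consider $c:E:=\mathsf{body}[c/f]$. If the machine accepts, Section 6.3 gives a valid annotation with type $E(\sigma,i,0)$.

Conversely, take a valid annotation, and let $E_1$ and $E_2$ be two renamed copies of its type, with $\vec\beta$ empty. Point (1) of Lemma 6.4 is then trivial, and points (2) and (3) follow from Lemma 5.3 as before. The previous proof shows that the machine does not reject. ∎

## 7. Conclusion

We have shown that predicativization into constraint-free prenex polymorphism has a complete solution. The lack of most general unifiers comes only from the bottom of the universe hierarchy, which typing cannot observe. Up to a shift, every predicativizable library has a principal elaboration, so neither duplication nor level constraints let one translate more libraries. Any complete method needs superpolynomial time on some System F libraries, and none exists for higher-rank level polymorphism or for polymorphic recursion.

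These results have limits. Like the formally verified part of the algorithm in [FB24], ours handles axioms and definitions, and not user-supplied rewrite rules. It keeps the proof terms as they are, so a negative answer does not exclude a different predicative proof of the same statement. Requirements that fix an absolute level, such as $\mathsf{Nat}:\mathsf U_0$, are not invariant under shifts and fall outside Theorem 4.1. Finally, $\mathbb H$ makes every level product large, and is not a formalization of Agda's implementation.

For future work, the most useful extension would be to inductive types with monomorphic recursion. It also remains to implement the algorithm, and to measure how many parameters real libraries need once redundant vectors are removed from $G(\mathcal C)$.

## References

- [ABK11] S. Almagor, U. Boker, O. Kupferman. What's decidable about weighted automata? ATVA 2011.
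- [Bar92] H. Barendregt. Lambda calculi with types. *Handbook of Logic in Computer Science*, vol. 2, 1992.
- [BC22] M. Bezem, T. Coquand. Loop-checking and the uniform word problem for join-semilattices with an inflationary endomorphism. *Theoretical Computer Science* 913, 2022.
- [BCDE23] M. Bezem, T. Coquand, P. Dybjer, M. Escardó. Type theory with explicit universe polymorphism. TYPES 2022, LIPIcs 269, 2023. Extended version: arXiv:2212.03284.
- [BH84] P. Butkovič, G. Hegedüs. An elimination method for finding all solutions of the system of linear equations over an extremal algebra. *Ekonomicko-matematický Obzor* 20, 1984.
- [BNR08] M. Bezem, R. Nieuwenhuis, E. Rodríguez-Carbonell. The max-atom problem and its relevance. LPAR 2008.
- [CKS81] A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *Journal of the ACM* 28, 1981.
- [CW23] J. Chan, S. Weirich. Stratified type theory. arXiv:2309.12164.
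- [DM82] L. Damas, R. Milner. Principal type-schemes for functional programs. POPL 1982.
- [FB24] T. Felicissimo, F. Blanqui. Sharing proofs with predicative theories through universe-polymorphic elaboration. *Logical Methods in Computer Science* 20(3:23), 2024.
- [HAM23] K.-B. Hou (Favonia), C. Angiuli, R. Mullanix. An order-theoretic analysis of universe polymorphism. POPL 2023.
- [Hen93] F. Henglein. Type inference with polymorphic recursion. *ACM TOPLAS* 15, 1993.
- [HP91] R. Harper, R. Pollack. Type checking with universes. *Theoretical Computer Science* 89, 1991.
- [Kro94] D. Krob. The equality problem for rational series with multiplicities in the tropical semiring is undecidable. *International Journal of Algebra and Computation* 4, 1994.
- [KTU93] A. Kfoury, J. Tiuryn, P. Urzyczyn. Type reconstruction in the presence of polymorphic recursion. *ACM TOPLAS* 15, 1993.
- [Luo90] Z. Luo. *An Extended Calculus of Constructions*. PhD thesis, University of Edinburgh, 1990.
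- [Mai90] H. Mairson. Deciding ML typability is complete for deterministic exponential time. POPL 1990.
- [McB12] C. McBride. Crude but effective stratification. Note, 2012.
- [Min67] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
- [Roc26] Enhancing universe polymorphism for Rocq. Talk at RocqPL 2026.
- [SP94] P. Severi, E. Poll. Pure type systems with definitions. LFCS 1994.
- [ST14] M. Sozeau, N. Tabareau. Universe polymorphism in Coq. ITP 2014.
- [Wel99] J. B. Wells. Typability and type checking in System F are equivalent and undecidable. *Annals of Pure and Applied Logic* 98, 1999.
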